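\documentclass[prd,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\Tr}{T_{\rm r}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\im}{\,{\rm Im}\,}
\begin{document}

\title{Affleck-Dine leptogenesis via a Dirac pair of right-handed sneutrinos\\ in supersymmetric hybrid inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Majorana sneutrino condensate formed in hybrid inflation does not pass its charge to the leptons in the supersymmetric limit, and a charge generated by the inflaton oscillations is sensitive to preheating. Both problems disappear if two right-handed neutrinos form a Dirac pair whose lepton number is violated by an $R$-symmetric K\"ahler coupling to the inflaton. We show that the condensate then stays at rest through the waterfall, however inhomogeneous the latter is, and we obtain the baryon asymmetry in closed form. It does not depend on the initial values of the fields. Within a window that we determine, it depends neither on the right-handed neutrino mass nor on the reheating temperature. The observed value can be reached with reheating at a few TeV, compared with $10^9$ GeV in the original scenario. The lightest neutrino mass is unconstrained, the Yukawa couplings need no CP phase, and the baryon isocurvature is negligible.
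\end{abstract}

\maketitle

\section{Introduction}

Hybrid inflation \cite{linde} has a simple supersymmetric realization \cite{susy} in terms of an inflaton superfield $S$ and a waterfall superfield $\Phi$:
\begin{equation}\label{WI}
W_I=S\,F(\Phi),\qquad F=\lambda\Phi^2-\Lambda^2 .
\end{equation}
At large $|S|$ the field $\Phi$ is held at the origin, and the Universe inflates with the Hubble rate $H_I=\Lambda^2/(\sqrt3\MP)$. Here $\MP=2.4\times10^{18}\GeV$ is the reduced Planck mass. Inflation ends when $\Phi$ falls to $v=\Lambda/\sqrt\lambda$, where both superfields have the mass $m_\phi=2\lambda v$. The same vacuum expectation value can give mass to the right-handed (RH) neutrinos, which suggests a link with leptogenesis \cite{fy}.

Berezhiani, Mazumdar and P\'erez-Lorenzana \cite{bmp} proposed such a link through the Affleck-Dine mechanism \cite{ad}. With a coupling $\kappa\Phi\Psi^2$, the oscillations of $S$ and $\Phi$ make the RH sneutrino rotate in the complex plane. They found
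\begin{equation}\label{old}
\frac{n_{B-L}}{s}\sim X\,\frac{\Tr}{10^9\GeV}\times10^{-10},\qquad X\lesssim10 ,
\end{equation}
where $\Tr$ is the reheating temperature. No CP violation in the neutrino Yukawa couplings is needed. However, $\Tr$ has to lie near the gravitino bound, and the lightest neutrino mass has to be below about $10^{-4}$ eV.

The scenario also meets three more basic difficulties. First, a Majorana sneutrino decays with equal rates into states of lepton number $+1$ and $-1$, so in the supersymmetric limit its charge does not become a lepton asymmetry \cite{drees,soft}. Second, Eq.~(\ref{old}) relies on homogeneous oscillations, which tachyonic preheating destroys almost at once \cite{felder}. Third, the sneutrino phase is massless during inflation. For the amplitude $\sqrt C H_I/\kappa$ used in Ref.~\cite{bmp}, with $C\lesssim1$ and $\kappa\gtrsim0.1$, it fluctuates by $\kappa/(2\pi\sqrt C)\gtrsim10^{-2}$. Observations limit the baryon isocurvature to about $5\times10^{-5}$ \cite{planck,yamada}.

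Two remedies for the first difficulty are known. Allahverdi and Drees \cite{drees} use thermal supersymmetry breaking. This requires a temperature close to the sneutrino mass at the time of decay, and a width matched to the $B$-term. Senami and Takayama \cite{senami} transfer the charge nonperturbatively to the slepton-Higgs direction, with $\Tr=2\times10^6\GeV$ in their example. The transferred fraction has to be found numerically, and the result involves the initial phase of the sneutrino.

Other versions of the Affleck-Dine mechanism use flat directions of the supersymmetric standard model. Yamada \cite{yamada} has studied one which operates just after hybrid inflation. For the slepton-Higgs direction, thermal effects make the asymmetry almost independent of $\Tr$, but the lightest neutrino mass must be about $10^{-9}$ eV \cite{fhy}. Low reheating temperatures can also be reached in decay leptogenesis, for example with a resonant mass splitting \cite{low}.

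In this paper we remove all three difficulties without adding fields to the three-generation model of Ref.~\cite{bmp}. We let two RH neutrinos form a Dirac pair, and we place the lepton number violation in the kinetic term of the inflaton. Several ingredients are familiar: Hubble-induced minima \cite{drt}, K\"ahler operators as the source of the asymmetry \cite{kahler}, multi-field condensates \cite{multi}, and Affleck-Dine models with Dirac or inverse-seesaw neutrinos \cite{dirac}. To our knowledge, three results are new. The condensate is insensitive to the waterfall. Its final charge is given by a universal integral, with no unknown phase or transfer efficiency. Finally, the RH neutrino mass and $\Tr$ cancel from the baryon asymmetry.

Section II defines the model. Section III follows the fields from inflation to reheating. In Sec.~IV we derive the asymmetry and estimate the corrections to it, and Sec.~V discusses the result and its assumptions.

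\section{The model}

We add to the supersymmetric standard model three singlets $\Psi_+$, $\Psi_-$ and $\Psi_3$. The first two have lepton numbers $L=\pm1$ and are collected in a column $\Psi=(\Psi_+,\Psi_-)^T$. The superpotential is
\begin{equation}\label{W}
W=SF+M\frac{\Phi^2}{v^2}\Psi_+\Psi_-+(g\Psi_-+g'\Psi_+)\,l\varphi_2 ,
\end{equation}
together with the standard terms and $\frac12M_3\Psi_3^2+g_3\Psi_3l\varphi_2$. Here $l$ are the lepton doublets, $\varphi_2$ is the up-type Higgs doublet, and $g,g',g_3$ are vectors in lepton flavour space. Mass terms quadratic in $\Phi$ have been used in sneutrino hybrid inflation \cite{antusch}. We assume
\begin{equation}
M\ll H_I\ll m_\phi<M_3,\qquad |g'|\ll|g| ,
\end{equation}
so $\Psi_3$ takes no part in the dynamics. As in Ref.~\cite{bmp}, there is an $R$ symmetry under which $W$ and $S$ have charge 1, the matter superfields have charge $1/2$, and $\Phi$ and the Higgs doublets are neutral.

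The K\"ahler potential is canonical except for the inflaton term:
\begin{equation}\label{K}
K=|\Phi|^2+\Psi^\dagger\Psi+Z(\Psi,\Psi^\dagger)\,|S|^2+\dots
\end{equation}
It is convenient to write $Z=\exp(\Psi^\dagger\Psi/\MP^2-f)$. We take
\begin{equation}\label{f}
f=\frac{3}{2\MP^2}\left[-\Psi^\dagger A\Psi+\frac{(\Psi^\dagger C\Psi)^2}{2\Psi_*^2}\right],
\end{equation}
where $A$ and $C$ are positive Hermitian $2\times2$ matrices and $\Psi_*\ll\MP$ is a mass scale. The function $f$ is invariant under a common phase rotation of $\Psi_\pm$, as the $R$ symmetry demands. Its off-diagonal entries violate $L$. Since $S=0$ in the vacuum, they act only while the inflaton sector carries energy.

Let us see why a pair is needed. A sneutrino decays to $\bar l\,\bar{\tilde\varphi}_2$, with $L=-1$, through its own Yukawa coupling. It decays to $\tilde l\varphi_2$, with $L=+1$, through the $F$-term of its mass partner. A Majorana field is its own partner, so the two rates are equal. In Eq.~(\ref{W}) with $g'=0$, the scalar $\Psi_-$ has only the first channel and $\Psi_+$ has only the second, each with the rate
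\begin{equation}
\Gamma_\Psi=|g|^2M/8\pi .
\end{equation}
In fact, all interactions of the pair in Eq.~(\ref{W}) then conserve $L$. The whole charge therefore reaches the light particles, whether the condensate decays perturbatively, decays resonantly or evaporates.

The coupling $g'$ gives neutrino masses by the linear seesaw \cite{linear}:
\begin{equation}
m_\nu=-\langle\varphi_2\rangle^2\left[\frac{gg'^T+g'g^T}{M}+\frac{g_3g_3^T}{M_3}\right].
\end{equation}
Any mass matrix $\sum_i m_iu_iu_i^T$, with orthonormal $u_i$, has this form. It suffices to take $g,g'\propto\sqrt{m_2}\,u_2\pm i\sqrt{m_3}\,u_3$ and $g_3\propto u_1$. Then
\begin{equation}\label{gg}
|g||g'|=\frac{(m_3+m_2)M}{2\langle\varphi_2\rangle^2},\quad
|g^\dagger g'|=\frac{(m_3-m_2)M}{2\langle\varphi_2\rangle^2},
\end{equation}
while $|g|$ and $m_1$ remain free. We set $g'=0$ for the moment and restore it at the end of Sec.~IV.

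\section{Dynamics of the fields}

We first omit $M$ and keep the sleptons and Higgs fields at zero. They have the large mass $|g\Psi_-|$, and we check their stability in Sec.~IV. The kinetic terms that follow from Eq.~(\ref{K}) contain
\begin{equation}
Z\left|\partial_\mu S+S\,(\ln Z)_i\,\partial_\mu\Psi_i\right|^2 ,
\end{equation}
where subscripts on $\ln Z$ denote derivatives with respect to $\Psi_\pm$. The supergravity potential is
$e^{\Psi^\dagger\Psi/\MP^2}(|F|^2/Z+|SF'|^2)$,
up to relative corrections of order $|S|^2/\MP^2$ and $|\Phi|^2/\MP^2$. At the end of inflation and afterwards these are $O(v^2/\MP^2)$.

In terms of $\Sigma=\sqrt Z\,S$ the Lagrangian becomes
\begin{align}
{\cal L}={}&|\partial\Phi|^2+|(\partial+i{\cal A})\Sigma|^2\nonumber\\
&+\left[\delta_{ij}+|\Sigma|^2(\ln Z)_{i\bar j}\right]\partial\Psi_i\,\partial\Psi_j^*-V_I ,\label{L}\\
V_I={}&e^{f(\Psi)}\left(|F|^2+|\Sigma F'|^2\right),\label{VI}
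\end{align}
with ${\cal A}_\mu=\im[(\ln Z)_i\,\partial_\mu\Psi_i]$. Both $F$-terms are multiplied by the same function of $\Psi$. This is a consequence of $W_I$ being linear in $S$, and it is the key to what follows.

\subsection{Inflation}

During inflation the sneutrinos move with Hubble friction in the potential $3H_I^2\MP^2f$. With $\chi=C^{1/2}\Psi$, the bracket in Eq.~(\ref{f}) reads
\[
-\chi^\dagger C^{-1/2}AC^{-1/2}\chi+|\chi|^4/2\Psi_*^2 .
\]
Let $c$ be the largest eigenvalue of $C^{-1/2}AC^{-1/2}$, which we assume to be nondegenerate. The minimum $\Psi_0$ lies along the corresponding eigenvector and satisfies
\begin{equation}\label{min}
A\Psi_0=c\,C\Psi_0,\qquad \Psi_0^\dagger C\Psi_0=c\,\Psi_*^2 .
\end{equation}
It is unique up to a common phase. The other stationary points, namely the origin and those along the second eigenvector, are unstable. Generic initial values therefore relax to $\Psi_0$.

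We write $\Psi_0=|\Psi_0|\psi_0$ with $\psi_0$ a unit vector. The asymmetry will be proportional to
\begin{equation}\label{J}
J=\im\left(A_{+-}\psi_{0+}^*\psi_{0-}\right),
\end{equation}
which does not depend on the common phase.

As an example, let $A_{\pm\pm}=a$, $A_{+-}=a\alpha$, $C_{\pm\pm}=1$ and $C_{+-}=\beta e^{i\delta}$. Equation~(\ref{min}) gives
\[
c-a=|a\alpha-c\beta e^{i\delta}|,\qquad
\psi_{0+}=\frac{a\alpha-c\beta e^{i\delta}}{c-a}\,\psi_{0-},
\]
and hence
\begin{equation}
J=\frac{ac\,\alpha\beta\sin\delta}{2(c-a)} .
\end{equation}
CP violation enters through the relative phase of the quadratic and quartic couplings. For $a=0.2$, $\alpha=\beta=1/4$ and $\delta=\pi/2$ we have $c=1.44a$, $J=0.02$ and $|\Psi_0|=0.6\Psi_*$. The relaxation time is then of order $[3(c-a)]^{-1}\simeq4$ e-folds.

\subsection{The waterfall}

During the waterfall $\Sigma$ and $\Phi$ become strongly inhomogeneous, and their evolution cannot be followed analytically. We do not need to follow it. Varying Eq.~(\ref{L}) with respect to $\Psi^\dagger$ produces three kinds of terms:
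\begin{itemize}
\item terms which contain a derivative of $\Psi$;
\item a term proportional to $\nabla_\mu j^\mu$, where $j^\mu$ is the current that couples to ${\cal A}_\mu$;
\item the force $V_I\,\partial f/\partial\Psi^\dagger$.
\end{itemize}
The first kind vanishes for constant $\Psi$. The second vanishes because $j^\mu$ is the conserved current of the phase symmetry of $\Sigma$. The third vanishes at $\Psi_0$, whatever the local value of $V_I$. Thus $\Psi=\Psi_0$ is an exact solution of Eq.~(\ref{L}) for every solution $\Sigma(t,{\bf x})$, $\Phi(t,{\bf x})$.

It remains to check that the mass term does not disturb this solution. With $\zeta=M/\Lambda^2$, the first two terms of Eq.~(\ref{W}) are
\begin{equation}\label{shift}
(S+\zeta\Psi_+\Psi_-)F+M\Psi_+\Psi_- .
\end{equation}
Let $\Box=\partial_t^2+3H\partial_t-R^{-2}\nabla^2$, where $R$ is the scale factor. Without the Planck-suppressed terms already treated, the inflaton obeys $\Box S=-|F'|^2(S+\zeta\Psi_+\Psi_-)$. Using this in the sneutrino equations, we get
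\begin{equation}\label{box}
\Box\Psi_\pm=\zeta\,\Psi_\mp^*\,\Box S-|M+\zeta F|^2\Psi_\pm .
\end{equation}

The first term is the analogue of the force that drives the rotation in Ref.~\cite{bmp}. Here it conserves $L$, and for slowly varying $\Psi$ it is a total derivative. Its effect is a displacement $\delta\Psi_\pm\simeq\zeta\Psi_\mp^*\,\delta S$, of relative size $\zeta v=2M/m_\phi$.

To bound the second term, we note that the spatial average $\langle|F|^2\rangle$ cannot exceed the total energy density $\rho=\Lambda^4H^2/H_I^2$. Therefore
\begin{equation}
\left|\langle|M+\zeta F|^2\rangle^{1/2}-M\right|\le M\,H/H_I .
\end{equation}
The effective mass never exceeds $2M$, and it is negligible while $H\gg M$. By the time $H\sim M$ it equals $M$ up to a fraction $O(M/H_I)$.

\subsection{Post-inflation}

When $H$ has dropped to $M$, the inflaton sector has been diluted and redshifted into a gas of nonrelativistic quanta. Then $H=2/3t$, and the virial theorem gives
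\begin{equation}
\langle V_I\rangle=\frac\rho2=\frac{2\MP^2}{3t^2}.
\end{equation}
This holds however the energy is shared between $\Sigma$ and $\Phi$.

The force on $\Psi$ is linear in $V_I$. Inhomogeneities of wave number $k\gg H$ displace $\Psi$ only by a fraction $O(H^2/k^2)$, so we may use the average. The remaining couplings in Eq.~(\ref{L}) are suppressed by at least $H/m_\phi$, because $|\Sigma|^2\lesssim\rho/m_\phi^2$ and $|j^0|\lesssim\rho/m_\phi$.

In terms of $x=Mt$ and $\psi=\Psi/|\Psi_0|$, the equation of motion is
\begin{align}
&\psi''+\frac2x\psi'+\psi=-\frac{G(\psi)}{x^2},\label{eom}\\
&G(\psi)=-A\psi+\frac{|\Psi_0|^2}{\Psi_*^2}(\psi^\dagger C\psi)\,C\psi .\nonumber
\end{align}
The mass $M$ has dropped out. The previous subsection supplies the initial condition, $\psi\to\psi_0$ as $x\to0$.

This condition selects a unique regular solution. Indeed, let ${\cal H}$ be the derivative of $G$ at $\psi_0$, regarded as a real linear map. It is nonnegative, since $\psi_0$ is a minimum. In a power series in $x^2$, the $k$th coefficient is obtained by inverting $2k(2k+1)+{\cal H}$, which is always possible.

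Small departures from this solution behave at $x\ll1$ as $x^p$, where $-p(p+1)$ is an eigenvalue of ${\cal H}$. Hence ${\rm Re}\,p\le0$, and the small displacements left by the waterfall do not grow.

\subsection{Reheating}

Near the vacuum $F\simeq m_\phi\,\delta\Phi$. By Eq.~(\ref{shift}), $\delta\Phi$ decays into the fermions $\Psi_+\Psi_-$ with the Yukawa coupling $\zeta m_\phi$, and $S$ decays into the corresponding scalars through the vertex $\zeta m_\phi^2$. The two rates are equal:
\begin{equation}
\Gamma_\phi=\frac{\zeta^2m_\phi^3}{16\pi}=\frac{\lambda M^2}{2\pi v}.
\end{equation}
Including time dilation, the lifetime of the products is a fraction $4\lambda^2/|g|^2$ of $\Gamma_\phi^{-1}$, which we take to be small. With $g_*=228.75$,
\begin{equation}\label{Tr}
\Tr=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\!\!\sqrt{\Gamma_\phi\MP}
=0.18\,M\sqrt{\frac{\lambda\MP}{v}} .
\end{equation}

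Supergravity opens a competing channel through the top Yukawa coupling $y_t$, with the rate $\Gamma_t\simeq3y_t^2v^2m_\phi^3/(128\pi^3\MP^4)$ \cite{endo}. Requiring $\Gamma_t\ll\Gamma_\phi$, we obtain the window
\begin{equation}\label{window}
0.1\,y_t\,m_\phi\,\frac{v^2}{\MP^2}\lesssim M\ll H_I .
\end{equation}
Since $H_I\simeq0.3\,m_\phi v/\MP$, its two ends differ by a factor of order $\MP/v$.

\section{Lepton asymmetry}

The lepton number density of the condensate is $n_L=-2\im(\Psi^\dagger\sigma_3\dot\Psi)$. With $\rho=4\MP^2/3t^2$ we can write
\begin{equation}\label{nL}
\frac{n_L}{\rho}=\frac{3|\Psi_0|^2}{4M\MP^2}\,q,\qquad q=-2x^2\im(\psi^\dagger\sigma_3\psi').
\end{equation}
Equation~(\ref{eom}) is equivalent to $(x^2\psi')'=-x^2\psi-G$, and so
\begin{equation}\label{dq}
q'=2\im\left[\psi^\dagger\sigma_3G(\psi)\right],\qquad q(0)=0 .
\end{equation}
At $\psi_0$ the quadratic and quartic torques cancel. When the mass pulls the field inward, the quartic torque falls faster and the cancellation is lost. For real $u$, Eq.~(\ref{min}) gives exactly
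\begin{equation}\label{ray}
G(u\psi_0)=-u(1-u^2)A\psi_0 .
\end{equation}

Let us separate a flavour-blind part of arbitrary strength $a\ge0$:
\begin{equation}
G(\psi)=a(|\psi|^2-1)\psi+G_1(\psi).
\end{equation}
The remainder $G_1$ vanishes at $0$ and at $\psi_0$. We assume that it and its first derivatives are of size $\Delta\ll1$ for $|\psi|\lesssim1$. In the example above, $\Delta=O(a\alpha,a\beta)$.

To zeroth order in $\Delta$ the solution is $\psi=u(x)\psi_0$, where
\begin{equation}\label{u}
u''+\frac2xu'+u=\frac{a}{x^2}\,u(1-u^2),\qquad u(0)=1 .
\end{equation}
Near the origin $u=1-x^2/(6+2a)+\dots$. The quantity
\[
E=u'^2+u^2+\frac{a(1-u^2)^2}{2x^2}
\]
starts from $E(0)=1$ and obeys
\[
E'=-\frac{4u'^2}{x}-\frac{a(1-u^2)^2}{x^3}\le0 .
\]
It follows that
\begin{equation}\label{speed}
u'^2\le1-u^2
\end{equation}
at all times, and in particular $|u|\le1$. At large $x$, the function $xu$ satisfies the equation of a unit oscillator whose frequency has an integrable $O(x^{-2})$ perturbation. Thus $u=O(1/x)$.

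The correction $\eta=\psi-u\psi_0$ is driven by $-G_1(u\psi_0)/x^2$. This source is $O(\Delta)$ near the origin and $O(\Delta/x^3)$ at infinity. The power series and the oscillator argument then give $\eta=O(\Delta x^2)$ and $\eta=O(\Delta/x)$ in these two regions.

The flavour-blind part of $G$ exerts no torque for any $\psi$. The right side of Eq.~(\ref{dq}) therefore involves only $G_1$, and replacing $\psi$ by $u\psi_0$ changes its integral by $O(\Delta^2)$. Using Eq.~(\ref{ray}) and $\im(\psi_0^\dagger\sigma_3A\psi_0)=2J$, we arrive at
\begin{align}
q(\infty)&=-4J\,I(a)+O(\Delta^2),\label{q}\\
I(a)&=\int_0^\infty(u^2-u^4)\,dx .
\end{align}

For a small Hubble-induced mass, $u=\sin x/x$ and the integral is elementary:
\begin{equation}\label{I0}
I(0)=\frac\pi2-\frac\pi3=\frac\pi6 .
\end{equation}
For any other $a$ there is no cancellation, because the integrand is nonnegative. Moreover, $u$ passes through every value between 1 and 0 with a speed limited by Eq.~(\ref{speed}). Hence
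\begin{equation}\label{Ibound}
I(a)\ge\int_0^1\frac{u^2(1-u^2)}{\sqrt{1-u^2}}\,du=\frac\pi{16}
\end{equation}
for all $a\ge0$.

The charge is produced mainly in the first few oscillations, and $n_L/\rho$ is constant afterwards. In the sudden-decay approximation, reheating gives $s=4\rho/3\Tr$. Sphalerons then yield $n_B\simeq0.35\,n_{B-L}$ \cite{sph}, where $n_{B-L}$ equals $-n_L$ of the condensate. Combining Eqs.~(\ref{nL}) and (\ref{q}), we find
\begin{equation}\label{general}
\frac{n_B}{s}=0.79\,I(a)\,J\,\frac{\Tr}{M}\,\frac{|\Psi_0|^2}{\MP^2}.
\end{equation}
This formula holds for any inflaton decay channel, provided that reheating occurs well after $H\sim M$ and before the sphalerons freeze out.

In the window (\ref{window}), Eq.~(\ref{Tr}) makes $\Tr$ proportional to $M$, and both disappear:
\begin{equation}\label{main}
\frac{n_B}{s}=0.14\,I(a)\,J\,\sqrt{\frac{\lambda\MP}{v}}\;\frac{|\Psi_0|^2}{\MP^2}.
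\end{equation}
This is our main result. Its sign and size are fixed by the Lagrangian. With $I=\pi/6$,
\begin{align}
\frac{n_B}{s}\simeq8.7\times10^{-11}&\left(\frac{J}{0.02}\right)\left(\frac{|\Psi_0|}{10^{15}\GeV}\right)^2\nonumber\\
&\times\left(\frac{\lambda}{10^{-4}}\,\frac{2\times10^{15}\GeV}{v}\right)^{1/2}.\label{num}
\end{align}
The observed asymmetry is thus obtained when the sneutrino amplitude is comparable to $v$. By Eq.~(\ref{Ibound}), a nonzero $a$ can raise the required amplitude by at most a factor $\sqrt{8/3}\simeq1.6$.

For these values $m_\phi=4\times10^{11}\GeV$, $H_I\simeq10^8\GeV$ and $\Tr\simeq0.06M$. The window is $2\times10^4\GeV\lesssim M\ll10^8\GeV$. As a reference point we take
\begin{equation}\label{point}
M=10^5\GeV,\quad |g|=2\times10^{-3},\quad \Tr\simeq6\ {\rm TeV},
\end{equation}
with $|q|\simeq0.04$.

It remains to examine the effects left out of Eq.~(\ref{eom}). The rest of this section consists of order-of-magnitude estimates of these corrections, evaluated at the point (\ref{point}).

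{\it Doublets and plasma.} The doublets stay at the origin and evolve adiabatically as long as $|g||\Psi_-|^2$ exceeds both $|\dot\Psi_-|$ and $M|\Psi_+|$. Since $\im(\psi^\dagger G)=0$, the total $R$ charge of the pair remains zero, and $\Psi_-$ carries half of the lepton number. It therefore moves on an ellipse with an axis ratio of order $|q|$ and misses the origin. The conditions hold up to
\[
x_*\sim\frac{|g|q^2|\Psi_0|}{10M}\sim4\times10^3 .
\]
The part of $I$ that comes from later times is only $O(1/x_*)$. The plasma produced by early inflaton decays has $T^4\simeq0.08\,\Tr^2H\MP$ at most. At $H\sim M$ this is about $10^{-10}M^2|\Psi_0|^2$, so thermal forces are negligible.

{\it Lifetime.} The doublets become light enough for decays when $|g\Psi|\sim M$. We estimate the lifetime of the condensate as
\begin{equation}
t_d\sim\frac{|g||\Psi_0|}{M^2}+\Gamma_\Psi^{-1}\sim300\GeV^{-1}.
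\end{equation}
Resonant and thermal effects are expected to shorten it. It is far below $\Gamma_\phi^{-1}\sim10^{10}\GeV^{-1}$, so the charge is released well before reheating.

{\it Lepton number violation in the condensate.} An extra potential $\delta m^2\,\Psi_+^*\Psi_-+{\rm h.c.}$ adds to $q'$ a term of modulus at most $2x^2|\psi|^2|\delta m^2|/M^2$. The time average of $x^2|\psi|^2$ is about $1/2$, so
\begin{equation}\label{dqmu}
|\delta q|\lesssim\mu\,t_d,\qquad \mu=|\delta m^2|/M .
\end{equation}
The coupling $g'$ induces a kinetic mixing $\xi$ of $\Psi_+$ and $\Psi_-$, with $\mu=2|\xi|M$ and
\[
|\xi|\lesssim\frac{|g^\dagger g'|}{8\pi^2}\ln\frac{\MP^2}{M^2}.
\]
For normal ordering, Eq.~(\ref{gg}) gives $\mu\lesssim10^{-5}\GeV$. Then $|\delta q|\lesssim3\times10^{-3}$, which is below a tenth of $|q|$. Decays and thermal masses involve the combination $g\Psi_-+g'\Psi_+$ and give the smaller error $|g'|/|g|\sim2\times10^{-5}$.

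Equation~(\ref{dqmu}) also requires any lepton number violating soft mass to be well below a few GeV. This holds if the gravitino is lighter than about 1 GeV, or if the couplings to the hidden sector conserve $L$.

{\it Washout.} A thermally produced pair state violates $L$ at the rate $\Gamma'\sim\mu^2/\Gamma_\Psi+|g'|^2M/8\pi$. Inverse decays then damp the asymmetry at the rate $\frac14\Gamma'z^2K_1(z)$, where $z=M/T$ \cite{bdp}. Before reheating $H\simeq12\,T^4/(\Tr^2\MP)$ and $dt=8\,dz/(3zH)$. With $\int_0^\infty z^5K_1\,dz=45\pi/2$, the damping exponent is
\begin{equation}
w\sim\frac{4\,\Gamma'\,\Tr^2\MP}{M^4}\lesssim0.03 .
\end{equation}

The neutrino masses can therefore come from the pair itself, at an estimated cost of about ten percent in the accuracy of Eq.~(\ref{main}). For normal ordering this remains a good approximation up to $M$ of a few times $10^5\GeV$. For inverted ordering, $g^\dagger g'$ is about fifty times smaller. Alternatively, one may set $g'=0$ and obtain the light masses from further Majorana states heavier than the inflaton. The corrections due to $g'$ are then absent throughout the window (\ref{window}).

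\section{Discussion}

Let us compare Eq.~(\ref{main}) with Eq.~(\ref{old}). The reheating temperature can be five orders of magnitude lower, and it is no longer selected by the baryon asymmetry. The bound on the lightest neutrino mass is gone. In Ref.~\cite{bmp} it arose because the sneutrino had to survive for a Hubble time after inflation. Here the condensate is protected by the large doublet mass until its charge has been made, and the later decay conserves that charge.

The isocurvature problem is also absent. The only massless sneutrino mode during inflation is the common phase, on which $J$ does not depend. The other modes are massive and relax to $\Psi_0$. Even before they relax, their relative fluctuations are only $H_I/(2\pi|\Psi_0|)\sim10^{-8}$. The $R$ symmetry thus leaves a flat phase, as it usually does in hybrid inflation, but it also makes the asymmetry independent of that phase.

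A low reheating temperature is not new by itself. The gain over the sneutrino mechanisms of Refs.~\cite{drees,senami} is that the transfer of charge is guaranteed by a conservation law and the charge itself is calculable. We need no supersymmetry breaking in the decay, no matching of a width to a mass splitting, no initial phase and no numerical efficiency factor.

These results rest on assumptions which should be stated.

First, the form (\ref{K}) is essential for the argument of Sec.~III\,B. A dependence of the kinetic term of $\Phi$ on $\Psi$ would in general move the condensate during the waterfall.

Second, the value of $J|\Psi_0|^2$ is an input. The quartic coupling in $Z$ has the scale $\sqrt{\Psi_*\MP}\sim6\times10^{16}\GeV$, while the quadratic one is Planck suppressed. We have not derived these couplings from a more fundamental theory. Loops of $S$ with a cutoff $\Lambda_{\rm UV}$ generate a kinetic mixing $\xi\sim|A_{+-}|\Lambda_{\rm UV}^2/(16\pi^2\MP^2)$. For $\Lambda_{\rm UV}\sim10^{15}\GeV$ this is comparable to the mixing already considered, but for a much higher cutoff it must be tuned away.

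Third, we have assumed that Majorana masses for the pair, its mass mixing with $\Psi_3$, and direct couplings such as $S\varphi_1\varphi_2$ are absent. The nonrenormalization of the superpotential preserves this choice. Additional inflaton decay channels would raise $\Tr$, and Eq.~(\ref{general}) should then be used instead of Eq.~(\ref{main}).

Finally, we have not refitted the microwave background, and our values of $\lambda$ and $v$ are illustrative. We have also not addressed the initial conditions for inflation, or the nonthermal production of gravitinos \cite{kty}, which depends on the hidden sector. The domain walls of the singlet model can be avoided by replacing $\Phi^2$ with the product of a pair of charged fields. This changes Eq.~(\ref{Tr}) by a factor of order one and leaves Eq.~(\ref{general}) intact, since its derivation used only the structure (\ref{shift}) and the linearity of $W_I$ in $S$.

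In conclusion, RH sneutrinos can generate the baryon asymmetry after hybrid inflation with no CP violation in their Yukawa couplings, as envisaged in Ref.~\cite{bmp}, once they form a Dirac pair. The asymmetry is then given by Eq.~(\ref{main}), independently of the initial field values, of preheating and of the reheating temperature.

\end{document}
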